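\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rH}{\widetilde{H}}

\title[Spin mapping class groups and quadratic symplectic groups]{An elementary proof of homological stability for spin mapping class groups and quadratic symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J06, 57K20, 55R40}
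\keywords{Homological stability, spin mapping class groups, symplectic groups, Koszul homology}

\begin{document}

\begin{abstract}
We give a short proof of Sierra's stability theorems for spin mapping class groups and quadratic symplectic groups.
Cellular $E_2$-algebras and machine computations are replaced by the Koszul complex of two commuting operators satisfying $x^4=y^4$.
The proof gives the range of slope $2/3$ with integer coefficients, which Sierra obtained after inverting $2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definition of the groups}

Let $\lambda$ be an alternating form on a finitely generated free abelian group $L$.
A \emph{quadratic refinement} of $\lambda$ is a map $q\colon L\to\Z/2$ with $q(u+v)=q(u)+q(v)+\lambda(u,v)$.
It factors through $L/2L$, and it can be prescribed freely on a basis.

Write $\Gamma_{g,1}$ for the mapping class group, relative to the boundary, of the oriented genus $g$ surface $\Sigma_{g,1}$ with one boundary circle.
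Both $\Gamma_{g,1}$ and $Sp_{2g}(\Z)$ permute the quadratic refinements of the intersection form on $H_1(\Sigma_{g,1})=\Z^{2g}$.
For $g\ge1$ each has one orbit for each value $\epsilon\in\Z/2$ of the Arf invariant \cite{J}.
The corresponding stabilizers are the \emph{spin mapping class group} $\Gamma^{1/2}_{g,1}[\epsilon]$ and the \emph{quadratic symplectic group} $Sp^\epsilon_{2g}(\Z)$.

\subsection{Statement of results}

Adding a genus one summand with a refinement of Arf invariant $\epsilon$ defines \emph{stabilization maps} in both families.
For spin mapping class groups, Harer \cite{H90} proved that these are homology isomorphisms in degrees $d\lesssim g/4$, and Randal-Williams \cite{RW} reached $d\lesssim 2g/5$.
Sierra \cite{S} obtained slope $1/2$ over $\Z$ and slope $2/3$ over $\Z[1/2]$.
We prove the following.

\begin{thma}
For all $\delta,\epsilon\in\Z/2$ and every abelian group $\Bbbk$, the stabilization map
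\[H_d(\Gamma^{1/2}_{g-1,1}[\delta-\epsilon];\Bbbk)\longrightarrow H_d(\Gamma^{1/2}_{g,1}[\delta];\Bbbk)\]
is onto if $3d\le 2g-4$ and bijective if $3d\le 2g-7$.
The relative homology of this stabilization vanishes for $3d\le 2g-4$.
\end{thma}

For quadratic symplectic groups, slope $1/2$ is due to Friedrich \cite{F}, and slope $2/3$ over $\Z[1/2]$ to Sierra \cite{S}.

\begin{thmb}
For all $\delta,\epsilon\in\Z/2$ and every abelian group $\Bbbk$, the stabilization map
\[H_d(Sp^{\delta-\epsilon}_{2(g-1)}(\Z);\Bbbk)\longrightarrow H_d(Sp^{\delta}_{2g}(\Z);\Bbbk)\]
is onto if $3d\le 2g-4$ and bijective if $3d\le 2g-7$.
The relative homology of this stabilization vanishes for $3d\le 2g-4$.
\end{thmb}

These statements contain all three parts of \cite[Theorems A and B]{S}.
\begin{enumerate}[(i)]
\item The integral ranges there are $2d\le g-2$ for surjectivity and $2d\le g-4$ for bijectivity. They imply $3d\le 2g-4$ and $3d\le 2g-7$ respectively.
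\item The ranges there over $\Z[1/2]$ are the ones above.
\item Secondary stability concerns multiplication by a class $\theta$ of genus $4$ and degree $2$, from the relative $\FF$-homology in genus $g-4$ and degree $d-2$ to that in genus $g$ and degree $d$.
It asserts that this map is onto for $3d\le 2g-5$ and bijective for $3d\le 2g-8$.
By the theorems above, the target is zero for $3d\le 2g-4$, and the source is zero for $3(d-2)\le 2(g-4)-4$, that is, for $3d\le 2g-6$.
So the assertion holds for every $\theta$, including the classes constructed in \cite{S}.
\end{enumerate}
They also decide the alternative left open in \cite[Corollary 3.5]{S}: in both families $\theta^3$, and already $\theta^2$, destabilizes.
The slope in Theorem A is optimal by \cite[Lemma 6.2]{S}.

\subsection{Overview of the method}

We raise the genus in two steps, attaching one band at a time.
A quadratic refinement extends over a band in two ways, so there are two stabilization operators $x$ and $y$.
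One Dehn twist shows that $xy=yx$, and another that $x^4=y^4$.
We then use an arc complex which ignores the refinement altogether.
The rows of its spectral sequence are sums of Koszul complexes for $(x,y)$, and we deduce that $y$ is injective on the kernel and the cokernel of $x$ in a range.
Since $y^4=x^4$ is zero on both, they vanish in that range.

Apart from textbook algebra and surface topology, the only input is Harer's theorem on non-separating arcs, stated as Theorem \ref{thm:harer}.
Theorem B does not need even this.
We use no $E_2$-algebras, homology operations, splitting complexes, group presentations or computations of first homology, and all primes are treated together.

Stabilization by bands and the complex of disordered arcs are due to Harr, Vistrup and Wahl \cite{HVW}.
Their algebraic counterparts, including the form $\beta$ and the vector $v_n$ below, come from Sierra and Wahl \cite{SW}.
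These two papers prove stability of slope $2/3$ for $\Gamma_{g,1}$ and $Sp_{2g}(\Z)$.
Proposition \ref{prop:conn} is the homological form of their connectivity theorems, and we prove it by a version of their argument.
Viewing the rows of such a spectral sequence as Koszul-like complexes goes back to Ellenberg, Venkatesh and Westerland \cite{EVW}.
Vanishing for one cofibre is deduced from vanishing for a double cofibre, with other operators, in \cite[Corollary 3.5]{S} and in \cite{Ma}.
What we add is Theorem \ref{thm:generic} and its application to the two ways of refining a band.

\subsection{Organization of the paper}

Section \ref{sec:generic} proves an algebraic stability criterion.
Section \ref{sec:data} lists five properties of arc complexes and shows that they imply its hypotheses.
Sections \ref{sec:sp} and \ref{sec:mcg} check these properties for lattices and for surfaces, proving Theorems B and A.

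\section{A generic homological stability result}\label{sec:generic}

Let $R=\Z[x,y]/(x^4-y^4)$, graded with $x$ and $y$ in degree $1$.
Let $V=\Z\{x,y\}$, so that $V^{\otimes p}$ has as a basis the words $w_1\cdots w_p$ in the letters $x,y$.

\begin{theorem}\label{thm:generic}
Let $N^0,N^1,\dots$ be graded $R$-modules.
Suppose that for each $n\ge1$ there is a first quadrant homological spectral sequence with $E^1_{p,d}=N^d_{n-p}\otimes V^{\otimes p}$, with
\begin{equation}\label{eq:d1}
d^1(z\otimes w_1\cdots w_p)=\sum_{i=1}^p(-1)^{i-1}\,w_iz\otimes w_1\cdots\widehat{w_i}\cdots w_p,
\end{equation}
and with $E^\infty_{p,d}=0$ for $3(p+d)\le n-2$.
Then $x,y\colon N^d_{n-1}\to N^d_n$ are surjective for $n\ge 3d+4$ and injective for $n\ge 3d+7$.
\end{theorem}

\subsection{Koszul homology}

For a graded $R$-module $N$, let $T_2(N)_n$, $T_1(N)_n$, $T_0(N)_n$ be the homology groups, from left to right, of the Koszul complex
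\[0\to N_{n-2}\xrightarrow{z\mapsto(-yz,\,xz)}N_{n-1}\oplus N_{n-1}\xrightarrow{(u,v)\mapsto xu+yv}N_n\to0.\]

\begin{lemma}\label{lem:koszul}
Let $m$ be an integer.
\begin{enumerate}[(i)]
\item If $T_1(N)_n=0$ for all $n>m$, then $x,y\colon N_{n-1}\to N_n$ are surjective for all $n\ge m$. In particular $T_0(N)_n=0$ for $n\ge m$.
\item If $T_2(N)_n=0$ for all $n>m$, then $x,y\colon N_{n-1}\to N_n$ are injective for all $n\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $x$.
In case (i), if $v\in N_n$ with $n\ge m$ and $yv=xu$, then the cycle $(-u,v)$ is a boundary, so $v\in xN$.
Thus $y$ acts injectively on $N/xN$ in degrees $\ge m$.
In case (ii), $y$ acts injectively on $\ker x$ in degrees $\ge m-1$.
But $y^4=x^4$ acts as zero on $N/xN$ and on $\ker x$, so these modules vanish in the stated degrees.
\end{proof}

\begin{lemma}\label{lem:rows}
There are free abelian groups $W_j$, with $W_0=\Z$ and $W_1=0$, such that the $n$th spectral sequence of Theorem \ref{thm:generic} has
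\[E^2_{p,d}\cong\bigoplus_{i+j=p,\ 0\le i\le2}T_i(N^d)_{n-j}\otimes W_j.\]
\end{lemma}

\begin{proof}
On the tensor algebra $A=\bigoplus_pV^{\otimes p}$, let $\iota_x$ be the derivation of degree $-1$ given by
\[\iota_x(1)=0,\qquad \iota_x(xw)=w-x\iota_x(w),\qquad \iota_x(yw)=-y\iota_x(w),\]
and define $\iota_y$ symmetrically.
They square to zero and anticommute, and $d^1=x\otimes\iota_x+y\otimes\iota_y$.

Put $A'=\ker\iota_x$.
The identity $w=\iota_x(xw)+x\iota_x(w)$ shows that $A=A'\oplus xA'$.
Both $\iota_y$ and left multiplication by $y$ preserve $A'$, so likewise $A'=W\oplus yW$, where $W=\ker\iota_x\cap\ker\iota_y$.
Hence
\[A=W\oplus xW\oplus yW\oplus xyW.\]
The graded group $W$ is free, with $W_0=\Z$ and $W_1=0$.
For $w\in W_j$ we have
\begin{align*}
d^1(z\otimes xyw)&=-yz\otimes xw+xz\otimes yw,\\
d^1(u\otimes xw+v\otimes yw)&=(xu+yv)\otimes w,
\end{align*}
and $d^1(z\otimes w)=0$.
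So each row is a direct sum of shifted Koszul complexes, one for each element of a homogeneous basis of $W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

Put $N^{-1}=0$. By Lemma \ref{lem:koszul} it suffices to prove, for all $k\ge1$, that
\begin{equation}\tag{$*_k$}
T_1(N^{k-1})_n=T_2(N^{k-2})_n=0\qquad\text{for all }n\ge 3k+2.
\end{equation}
Assume $(*_l)$ for $1\le l<k$, and consider the spectral sequence for some $n\ge 3k+2$.
It has $E^\infty=0$ in total degree $k$.

\textbf{Step 1.} We show that $E^2_{p,d}=0$ when $p+d=k+1$ and $p\ge3$.
Take a summand $T_i(N^d)_{n-j}\otimes W_j$ with $i+j=p$.
As $i\le2$ and $W_1=0$, we may assume $j\ge2$.
Note that $d+i=k+1-j$.

If $i\in\{1,2\}$, then $d+i<k$ and $n-j\ge 3k+2-j\ge 3(d+i)+2$, so the summand vanishes by $(*_{d+i})$.
If $i=0$, then $j\ge3$, so $d+1<k$ and $n-j\ge 3k+2-j\ge 3d+4$.
The summand then vanishes by $(*_{d+1})$ and Lemma \ref{lem:koszul}(i).

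\textbf{Step 2.} By Step 1, from the second page on no non-zero differential enters the positions $(1,k-1)$ and $(2,k-2)$.
None leaves $(1,k-1)$, so $T_1(N^{k-1})_n=E^2_{1,k-1}=0$.
This holds for every $n\ge 3k+2$, so Lemma \ref{lem:koszul}(i) gives $E^2_{0,k-1}=T_0(N^{k-1})_n=0$ for these $n$.
Therefore no non-zero differential leaves $(2,k-2)$ either, and $E^2_{2,k-2}=0$.
This group contains $T_2(N^{k-2})_n$, which proves $(*_k)$. \qed

\section{Spectral sequences from arc data}\label{sec:data}

Simplicial complexes include the empty simplex, so $\rH_{-1}$ vanishes exactly when there is a vertex, and $\rH_i=0$ for $i\le-2$.
We write $|\sigma|$ for the number of vertices of a simplex $\sigma$.

\subsection{Definition of arc data}

Let $L_n=\Z\{e_1,\dots,e_n\}$, with the alternating form $\lambda$ and the functional $\partial$ given by
\[\lambda(e_i,e_j)=1\quad(i<j),\qquad \partial e_i=1.\]
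In the next definition one should picture $X$ as a surface, $B(X)$ as a complex of arcs, and $X_\sigma$ as the result of cutting along $\sigma$.

\begin{definition}\label{def:data}
\emph{Arc data} consist first of a class of objects $X$.
Each has an integer $r(X)$, a simplicial complex $B(X)$ with an asymmetric relation $<$ on its vertices (not necessarily transitive), and an object $X_\sigma$ for each non-empty simplex $\sigma$.
Write $\tau<\sigma$ if $a<a'$ for all $a\in\tau$ and $a'\in\sigma$. We require:
\begin{enumerate}
\item[(A1)] $B(X_\sigma)$ is identified, compatibly with $<$, with the complex of those $\tau<\sigma$ for which $\tau\cup\sigma$ is a simplex of $B(X)$.
\item[(A2)] $r(X_\sigma)\ge r(X)-2|\sigma|+1$, with equality if $|\sigma|=1$.
\item[(A3)] $\rH_i(B(X))=0$ for $3i\le r(X)-5$.
\end{enumerate}
Secondly, there are objects $X_n$ with $r(X_n)=n$ for $n\ge1$, and groups $G_1\subset G_2\subset\cdots$.
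The group $G_n$ acts on $(B(X_n),<)$ and on $(L_n,\lambda,\partial)$, and $G_{n-1}$ acts on $L_n$ by its action on $L_{n-1}$, fixing $e_n$. We require:
\begin{enumerate}
\item[(A4)] $B(X_1)$ has no vertices. For $n\ge2$, the group $G_n$ is transitive on the vertices of $B(X_n)$. There is a vertex $a_n$ with stabilizer $G_{n-1}$ and with $(X_n)_{a_n}=X_{n-1}$, and the resulting inclusion $B(X_{n-1})\subset B(X_n)$ is $G_{n-1}$-equivariant.
\item[(A5)] For $m\ge1$ there are $t_m\in G_{m+2}$ and $s_m\in G_{m+4}$ which centralize $G_m$ and fix $e_1,\dots,e_m$. The element $t_m$ fixes $a_2,\dots,a_m$ and sends $a_{m+1}$ to $a_{m+2}$. Modulo $2$, $t_m$ exchanges $e_{m+1}$ and $e_{m+2}$, and $s_m$ sends each of $e_{m+1},\dots,e_{m+4}$ to the sum of the other three.
\end{enumerate}
\end{definition}

Fix arc data for the rest of this section.

\subsection{The disordered arc complex}

Let $D(X)\subset B(X)$ consist of the simplices which are totally ordered by $<$.

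\begin{proposition}[cf.\ \cite{HVW,SW}]\label{prop:conn}
$\rH_i(D(X))=0$ for $3i\le r(X)-5$.
\end{proposition}

\begin{proof}
We use induction on $i$, the case $i\le-2$ being trivial.
A \emph{source} of a simplex is a vertex $a$ with $a<a'$ for all its other vertices $a'$. There is at most one.
Delete sources repeatedly until there is none, and call what remains the \emph{core} of the simplex.
A core is empty or has at least two vertices.
Removing a vertex outside the core leaves the core unchanged, and removing a vertex of the core makes the core smaller.

So the simplices whose core has at most $k$ vertices form a subcomplex $F_k$ of $B(X)$, and $F_1=D(X)$.
By (A1), the simplices with a given non-empty core $\sigma$ are the $\tau\cup\sigma$ with $\tau\in D(X_\sigma)$.
Hence for $k\ge2$
\[H_{i+1}(F_k,F_{k-1})\cong\bigoplus_{\sigma}\rH_{i+1-k}(D(X_\sigma)),\]
where $\sigma$ runs over the cores with $k$ vertices.
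By (A2) we have $r(X_\sigma)\ge r(X)-3(k-1)$, so these groups vanish by induction.
Thus $\rH_i(D(X))$ injects into $\rH_i(B(X))$, which is zero by (A3).
\end{proof}

\subsection{Stability for the stabilizers of quadratic refinements}

Let $Q_n$ be the set of quadratic refinements of $(L_n,\lambda)$, on which $G_n$ acts by $\gamma q=q\circ\gamma^{-1}$.
We record $q\in Q_n$ as a word of length $n$, whose $i$th letter is $x$ if $q(e_i)=0$ and $y$ if $q(e_i)=1$.
Put $N^d_n=0$ for $n\le0$, and for $n\ge1$ put
\begin{equation}\label{eq:N}
N^d_n=H_d(G_n;\Z[Q_n])\cong\bigoplus_{[q]\in Q_n/G_n}H_d(\Stab_{G_n}(q);\Z),
\end{equation}
where the isomorphism is Shapiro's lemma.
Appending a letter is a $G_n$-equivariant map $Q_n\to Q_{n+1}$, so we get operators $x,y\colon N^d_n\to N^d_{n+1}$.

\begin{proposition}\label{prop:ss}
These operators make each $N^d$ a graded $R$-module, and the hypotheses of Theorem \ref{thm:generic} hold.
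\end{proposition}

\begin{proof}
\textbf{The relations.}
For $q\in Q_m$, (A5) gives
\[t_m(q\,xy)=q\,yx,\qquad s_m^{-1}(q\,xxxx)=q\,yyyy.\]
For the second equality, note that a refinement vanishing on three distinct basis vectors takes the value $\binom32\equiv1$ on their sum.
Both $t_m$ and $s_m$ centralize $G_m$.
Conjugating by a group element, while acting by it on the coefficients, induces the identity on group homology.
Hence $xy=yx$ and $x^4=y^4$ on $N^d_m$.

\textbf{The spectral sequence.}
For $p\ge0$ let $C_p$ be the free abelian group on the simplices of $D(X_n)$ with $p$ vertices, oriented by $<$.
By Proposition \ref{prop:conn}, $H_p(C_*)=\rH_{p-1}(D(X_n))$ vanishes for $3p\le n-2$.
So the hyperhomology spectral sequence
\[E^1_{p,d}=H_d(G_n;\Z[Q_n]\otimes C_p)\ \Longrightarrow\ H_{p+d}(G_n;\Z[Q_n]\otimes C_*)\]
has $E^\infty_{p,d}=0$ for $3(p+d)\le n-2$.

By (A4) the largest vertex of a simplex of $D(X_n)$ can be moved to $a_n$, and by (A1) the other vertices then form a simplex of $D(X_{n-1})$.
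Inductively, $C_p=0$ for $p\ge n$, while for $m=n-p\ge1$ we have $C_p=\Z[G_n/G_m]$, generated by $\sigma_p=(a_{m+1},\dots,a_n)$.
As a $G_m$-module, $\Z[Q_n]=\Z[Q_m]\otimes V^{\otimes p}$, with trivial action on the second factor.
Shapiro's lemma therefore gives
\[E^1_{p,d}=H_d(G_m;\Z[Q_n])=N^d_{n-p}\otimes V^{\otimes p}.\]

\textbf{The differential.}
For $1\le i\le p$, the element $\gamma=t_mt_{m+1}\cdots t_{m+i-2}$ (the identity if $i=1$) carries the face of $\sigma_p$ omitting $a_{m+i}$ to $\sigma_{p-1}$.
The corresponding face map $H_d(G_m;\Z[Q_n])\to H_d(G_{m+1};\Z[Q_n])$ is thus induced by conjugation by $\gamma$ on the group and by the action of $\gamma$ on $Q_n$.
By (A5), the former is the inclusion $G_m\subset G_{m+1}$, and the latter is
\[q\,w_1\cdots w_p\longmapsto q\,w_i\,w_1\cdots\widehat{w_i}\cdots w_p\qquad(q\in Q_m).\]
The alternating sum of these maps is \eqref{eq:d1}.
\end{proof}

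Let $K_n=\ker(\partial\colon L_n\to\Z)$.
For odd $n$, the vector $v_n=e_1-e_2+\dots+e_n$ has $\partial v_n=1$ and $\lambda(v_n,-)=0$, so $L_n=K_n\oplus\Z v_n$.
Moreover $K_{n+2}$ is the orthogonal sum of $K_n$ and the hyperbolic plane
\[P_n=\Z\{v_n-e_{n+1},\,v_n-e_{n+2}\}.\]
Hence $K_{2g+1}$ is the standard symplectic lattice of genus $g$.
In particular $v_n$ spans the radical of $\lambda$, and as $\partial v_n=1$ it is fixed by every automorphism of $(L_n,\lambda,\partial)$.

\begin{theorem}\label{thm:data}
Let $g\ge2$, let $q$ be a quadratic refinement on $K_{2g+1}$, and let $q'$ be its restriction to $K_{2g-1}$.
Then for every abelian group $\Bbbk$,
\[H_d\big(\Stab_{G_{2g+1}}(q),\Stab_{G_{2g-1}}(q');\Bbbk\big)=0\qquad\text{for }3d\le 2g-4.\]
Hence the inclusion induces a surjection on $H_d(-;\Bbbk)$ for $3d\le 2g-4$ and a bijection for $3d\le 2g-7$.
\end{theorem}

\begin{proof}
By the long exact sequence and universal coefficients, it is enough to prove the last sentence for $\Bbbk=\Z$.
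It is trivial for $d=0$, so we may assume $d\ge1$, and then $g\ge4$.

Extend $q$ to $L_{2g+1}$, and write the extension as $\bar q\,w_1w_2$ with $\bar q\in Q_{2g-1}$.
Since $G_n$ fixes $v_n$ for odd $n$, the stabilizers of $\bar q$ and $\bar q\,w_1w_2$ are those of $q'$ and $q$.
By Proposition \ref{prop:ss} and Theorem \ref{thm:generic}, the composite
\[N^d_{2g-1}\xrightarrow{w_1}N^d_{2g}\xrightarrow{w_2}N^d_{2g+1}\]
is surjective for $2g\ge 3d+4$ and bijective for $2g\ge 3d+7$.
The same statement in homological degree $0$ shows that appending $w_1w_2$ is a bijection on orbits.
So under \eqref{eq:N} the composite is a direct sum of maps, one for each orbit, and the map we want is one of them.
\end{proof}

\section{Quadratic symplectic groups}\label{sec:sp}

\subsection{Partial bases}

We need a weak relative of the classical connectivity theorems for unimodular sequences \cite{vdK}.
It has a direct proof.

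\begin{lemma}\label{lem:bases}
Let $\phi\colon A\to M$ be an affine map of finitely generated free abelian groups whose linear part has rank at least $h$ modulo every prime.
Let $U(\phi)$ be the complex of finite sets $\sigma\subset A$ for which the family $(\phi(a))_{a\in\sigma}$ extends to a basis of $M$.
Then $\rH_i(U(\phi))=0$ for $2i\le h-3$.
\end{lemma}

\begin{proof}
We use induction on $i$, and may assume $i\ge-1$, so that $h\ge1$.
By the Smith normal form there is a linear map $f\colon M\to\Z$ with $f\phi$ surjective.
Let $A_0=(f\phi)^{-1}(0)$, a coset of a summand of corank one.
Let $F_k\subset U(\phi)$ consist of the simplices with at most $k$ vertices outside $A_0$.
Any $a$ with $f\phi(a)=1$ can be joined to every simplex of $F_0$, so $\rH_i(F_0)\to\rH_i(U(\phi))$ is zero.

On the other hand, for $k\ge1$,
\[H_i(F_k,F_{k-1})\cong\bigoplus_\sigma\rH_{i-k}(U(\phi_\sigma)),\]
where $\sigma$ runs over the simplices with $k$ vertices, all outside $A_0$, and $\phi_\sigma\colon A_0\to M/\langle\phi(\sigma)\rangle$ is induced by $\phi$.
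The linear part of $\phi_\sigma$ has rank at least $h-1-k\ge h-2k$ modulo every prime, so these groups vanish by induction.
Thus $\rH_i(F_0)\to\rH_i(U(\phi))$ is also surjective.
\end{proof}

\subsection{Construction of the arc data}

The objects are triples $(L,\lambda,\partial)$ of a finitely generated free abelian group, an alternating form, and a surjection $\partial\colon L\to\Z$.
Put $K=\ker\partial$ and
\[\beta(u,v)=\partial u\,\partial v-\lambda(u,v),\]
and let $r(L)$ be the minimum over all primes $\ell$ of the rank of $\beta$ modulo $\ell$.

A simplex of $B(L)$ is a finite set $\sigma\subset\partial^{-1}(1)$ such that
\[L\to\Z\times\Z^\sigma,\qquad u\mapsto\big(\partial u,(\beta(u,a))_{a\in\sigma}\big)\]
is onto.
Equivalently, the functionals $\lambda(-,a)|_K$, for $a\in\sigma$, extend to a basis of $\Hom(K,\Z)$.
Write $a<a'$ if $\lambda(a,a')=1$, that is, if $\beta(a,a')=0$.
Let
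\[L_\sigma=\{u\in L:\beta(u,a)=0\text{ for all }a\in\sigma\},\]
with the restrictions of $\lambda$ and $\partial$. The latter is onto because $\sigma$ is a simplex.
Finally let $X_n=L_n$, $a_n=e_n$ and $G_n=\Aut(L_n,\lambda,\partial)$.
The matrix of $\beta$ on $L_n$ is unitriangular, so $r(L_n)=n$.

\subsection{Proof of Theorem B}

We check the five conditions.

\textbf{(A1).}
The condition $\tau<\sigma$ says that $\tau\subset L_\sigma$.
As $L\to\Z^\sigma$ is onto with kernel $L_\sigma$, the map $L\to\Z\times\Z^\tau\times\Z^\sigma$ is onto if and only if $L_\sigma\to\Z\times\Z^\tau$ is.

\textbf{(A2).}
For a vertex $a$ we have $\beta(a,a)=1$.
So $L=L_a\oplus\Z a$, the matrix of $\beta$ is block triangular with last diagonal entry $1$, and $r(L_a)=r(L)-1$.
If $a\in\sigma$, then $L_\sigma$ is a summand of $L_a$ of corank $|\sigma|-1$.
Deleting $|\sigma|-1$ rows and columns of a matrix lowers its rank by at most $2(|\sigma|-1)$.

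\textbf{(A3).}
We have $B(L)=U(\phi)$ for $\phi\colon\partial^{-1}(1)\to\Hom(K,\Z)$, $a\mapsto\lambda(-,a)|_K$.
Its linear part is given by $\lambda|_K=-\beta|_K$, which has rank at least $r(L)-2$ modulo every prime.
Lemma \ref{lem:bases} gives $\rH_i(B(L))=0$ for $2i\le r(L)-5$, which suffices if $i\ge0$.

For $i=-1$ we must find a vertex when $r(L)\ge2$.
In that case $\lambda$ is non-zero modulo every prime, so there are $e,f\in L$ with $\lambda(e,f)=1$.
After a change of basis in their span we may assume $\partial e=0$.
Choose $a$ with $\partial a=1$, and add a multiple of $e$ to it so that $\lambda(f,a)=1$.
Then $u=f-(\partial f)a$ lies in $K$ and has $\lambda(u,a)=1$, so $a$ is a vertex.

\textbf{(A4).}
There are no vertices in $B(L_1)$, since $K_1=0$.
For $n\ge2$ the vector $e_n$ is a vertex, since $\lambda(e_1-e_n,e_n)=1$, and $(L_n)_{e_n}=L_{n-1}$.
For any vertex $a$, the structure on $L=L_a\oplus\Z a$ is determined by that on $L_a$, because $\partial a=1$ and $\lambda(u,a)=\partial u$ for $u\in L_a$.
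So isomorphisms $(L,a)\cong(L_n,e_n)$ are the same as isomorphisms $L_a\cong L_{n-1}$.
In particular the stabilizer of $e_n$ is $G_{n-1}$.

We claim that an object $L$ of rank $n$ with $r(L)=n$ is isomorphic to $L_n$, by an isomorphism taking any prescribed vertex to $e_n$.
This is clear for $n=1$.
For $n\ge2$ there is a vertex by (A3).
For each vertex $a$, the object $L_a$ has rank $n-1=r(L_a)$, so $L_a\cong L_{n-1}$ by induction.
This proves the claim, and the case $L=L_n$ gives transitivity.

\textbf{(A5).}
Let $t_m$ and $s_m$ be the transvections $u\mapsto u+\lambda(u,c)c$ for
\[c=e_{m+1}-e_{m+2}\qquad\text{and}\qquad c=e_{m+1}-e_{m+2}+e_{m+3}-e_{m+4}\]
respectively.
They preserve $\partial$ because $\partial c=0$, and they centralize $G_m$ because $G_m$ fixes $c$.
They send $e_i$ to $e_i-c$ if $e_i$ occurs in $c$, and fix it otherwise, as required.

\smallskip
Since $L_{2g+1}=K_{2g+1}\oplus\Z v_{2g+1}$, restriction to $K_{2g+1}$ identifies $G_{2g+1}$ with $Sp_{2g}(\Z)$.
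The subgroup $G_{2g-1}$ fixes $P_{2g-1}$ pointwise, so it is the standard $Sp_{2(g-1)}(\Z)$.
Theorem B is now Theorem \ref{thm:data}, for a refinement with Arf invariant $\delta-\epsilon$ on $K_{2g-1}$ and $\epsilon$ on $P_{2g-1}$. \qed

\section{Spin mapping class groups}\label{sec:mcg}

\subsection{Construction of the arc data}

The objects are compact connected oriented surfaces $S$ with two distinct marked points $b_0,b_1\in\partial S$.
Let $\nu\in\{1,2\}$ be the number of boundary circles containing a marked point, and put $r(S)=2\operatorname{genus}(S)+\nu$.
A simplex of $B(S)$ is a set of isotopy classes of arcs from $b_0$ to $b_1$ with representatives that are disjoint away from their endpoints and have connected complement.

\begin{theorem}[{Harer \cite{H85}; see \cite[Theorem 4.8]{W}}]\label{thm:harer}
The complex $B(S)$ is $(2\operatorname{genus}(S)+\nu-3)$-connected.
\end{theorem}

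The orientation orders the arcs of a simplex at $b_0$, and also at $b_1$.
For an edge $\{a,a'\}$, write $a<a'$ if $a$ comes first at both points.
Let $S_\sigma$ be $S$ cut along $\sigma$, marked by the copies of $b_0$ and $b_1$ which precede all arcs of $\sigma$.

To build $X_n=S_n$, take two oriented discs, with boundary points $b_0$ and $b_1$ respectively.
Join them by $n$ bands, compatibly with the orientations, so that the bands occur in the order $1,\dots,n$ as seen from each marked point.
Let $a_i$ be the arc from $b_0$ to $b_1$ through the $i$th band.
Any $k$ consecutive bands, together with the sectors of the discs joining them to $b_0$ and $b_1$, form a copy of $S_k$.
Let $G_n$ be the mapping class group of $S_n$ relative to its boundary.
The first $n-1$ bands give the map $G_{n-1}\to G_n$.

\subsection{Proof of Theorem A}

Condition \textbf{(A1)} is the usual identification of arcs disjoint from $\sigma$ with arcs in the cut surface, and \textbf{(A3)} follows from Theorem \ref{thm:harer}.

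\textbf{(A2).}
Cut along the arcs of $\sigma$ one at a time.
A cut either merges two boundary circles and keeps the genus, or splits a circle and lowers the genus by one.
In the first case $\nu$ drops by at most one, and in the second it does not drop.
So each cut lowers $r$ by at most $2$.
The first cut lowers $r$ by exactly $1$.
Indeed, if $\nu=2$ it merges the two marked circles.
If $\nu=1$ it splits the marked circle, and the new marked points lie on opposite sides of the arc, hence on different circles.

\textbf{(A4).}
The surface $S_1$ is a disc, so all its arcs separate.
For $n\ge2$, cutting $S_n$ along $a_n$ gives $S_{n-1}$, so $r(S_n)=n$.
Since $\chi(S_n)=2-n$, every boundary circle of $S_n$ is marked.
Thus $S_{2g+1}$ and $S_{2g+2}$ have genus $g$, with one and two boundary circles respectively.

For any vertex $a$, the surface $(S_n)_a$ has the same $r$ and $\chi$ as $S_{n-1}$, so the two are diffeomorphic as marked surfaces.
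Regluing gives a diffeomorphism of $S_n$ fixing $b_0,b_1$ and taking $a$ to $a_n$.
It preserves each boundary circle, so it can be isotoped to fix the boundary pointwise.
This proves transitivity.
The mapping class group of the cut surface maps isomorphically onto the stabilizer of the arc (see \cite[Section 2]{W}), so the stabilizer of $a_n$ is $G_{n-1}$.

\textbf{The action on $L_n$.}
Identify $H_1(S_n,\{b_0,b_1\})$ with $L_n$ by $[a_i]=e_i$.
Then $\partial$ is the boundary map and $K_n=H_1(S_n)$.
For $i<j<n$, the classes $e_i-e_n$ and $e_j-e_n$ form a basis for the homology of the one-holed torus given by the bands $i,j,n$.
So their intersection number is $\pm1$, with a sign independent of $i$ and $j$.
Also $\lambda(e_i-e_n,e_j-e_n)=1$.
Hence $\lambda|_{K_n}$ is the intersection form up to an overall sign, which does not affect quadratic refinements.
The isomorphism $L_n\to K_{n+1}$, $u\mapsto u-(\partial u)e_{n+1}$, is $G_n$-equivariant and preserves $\lambda$.
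So $G_n$ preserves $\lambda$ on all of $L_n$.

\textbf{(A5).}
The bands $m+1,m+2$ form an annulus $S_2$.
Let $t_m$ be the Dehn twist about its core, in the direction taking $a_{m+1}$ to $a_{m+2}$.
It adds $e_{m+2}-e_{m+1}$ to both $e_{m+1}$ and $e_{m+2}$.

The bands $m+1,\dots,m+4$ form a copy of $S_4$.
Let $s_m$ be the Dehn twist about a curve in it parallel to one of its two boundary circles.
This curve has class $c=\pm(e_{m+1}-e_{m+2}+e_{m+3}-e_{m+4})$ and crosses each of the four arcs once.
So $s_m$ adds $\pm c$ to each of $e_{m+1},\dots,e_{m+4}$.
Both twists are supported away from $S_m$, so they centralize $G_m$ and fix $a_1,\dots,a_m$.

\smallskip
Finally, $S_{2g-1}\subset S_{2g+1}$ is an orientation-preserving embedding of $\Sigma_{g-1,1}$ in $\Sigma_{g,1}$.
All such embeddings agree up to isotopy and diffeomorphism, so $G_{2g-1}\subset G_{2g+1}$ is the standard inclusion $\Gamma_{g-1,1}\subset\Gamma_{g,1}$.
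Theorem A is now Theorem \ref{thm:data}, for a refinement with Arf invariant $\delta-\epsilon$ on $K_{2g-1}$ and $\epsilon$ on $P_{2g-1}$. \qed

\end{document}
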